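\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\noindent{\large\bf $CP^n$ SOLITON SCATTERING WITH A GENERALIZED HOPF TERM:
VALIDITY AND SHARP ERROR OF THE COLLECTIVE COORDINATE APPROXIMATION}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Abstract}
We prove the collective coordinate approximation for the $CP^n$ model on the
plane with a generalized Hopf term, for every winding number. If the velocity
and the Hopf coupling are of order $\eps$, the field stays smooth for times
of order $1/\eps$ and follows the collective motion with an error
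$O(1/\log(1/\eps))$ in $C^1$. This rate is sharp. The parameters which govern
the $1/z$ tail of the field, and which the approximation keeps fixed, move by
an amount of this order, and we compute it. For two $CP^2$ solitons the
deviation from $90^\circ$ scattering thereby becomes a theorem about the
field equation. In their collective motion the Hopf term excludes collapse
and, when strong compared with the velocity, binds the pair.

\section{Introduction}

The static solitons of the $CP^n$ model in (2+1) dimensions are rational
maps. Following Manton \cite{Man}, one describes their slow motion by letting
the parameters of the map depend on time and restricting the action to such
fields \cite{Ward,SZ,Leese}. On the plane some of the parameters have infinite
inertia, and these are frozen by hand.

For $n\ge2$ the model admits a generalized Hopf term which changes the
classical equations, and with them the scattering \cite{PRZ,BZ1}. Like other
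terms of its kind \cite{DK}, it acts on the parameters as a magnetic field.
Burzlaff and Zakrzewski \cite{BZ} reduced the collision of two $CP^2$ solitons
to one complex coordinate. They solved its equation approximately at small
and at large separation and found a deviation from $90^\circ$ scattering. They
also pointed out that the approximation itself had not been justified.

Proofs of the approximation were given by Stuart for vortices and monopoles
\cite{Stu}, and by Demoulini and Stuart for Chern--Simons--Schr\"odinger
vortices on a compact surface \cite{DS}. The closest published result for
$\sigma$-models is Speight's theorem \cite{Spe} (see also \cite{HS}). It gives
$C^1$ convergence, on some interval of slow time, for the $CP^1$ model on a
torus. There no Hopf term is present, the linearized operator has a spectral
gap and no parameter is frozen. On the plane, the tail of the soliton is known
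to produce logarithms in equivariant collapse \cite{RR}. The effective
dynamics of a mode of infinite inertia has recently been studied, at the
linear level in a baby Skyrme model, in \cite{FB}.

Here we prove the approximation on the plane with the Hopf term, and we find
the leading term of its error. We know of no earlier proof of either result.
The Hopf term is cubic in first derivatives, so the small energy regularity
theory of wave maps does not apply. We obtain regularity from a first order
system for the velocity and the Cauchy--Riemann defect. This use of the
Bogomolny structure is related to that in \cite{RS,RR}. The error is then
estimated by an energy argument of the type used for strongly constrained
motion \cite{RU,Bor}, with a correction spread over the region
$1<|z|<1/\eps$.

Section 2 describes the model, and section 3 the collective coordinates and
the main theorem. Sections 4 to 6 contain its proof. In section 7 we apply it
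to the collision studied in \cite{BZ}.

\section{The model}

The Lagrangian density is
\begin{equation}
{\cal L}=(D^\mu Z)^\dagger D_\mu Z+\kappa\,\epsilon^{\mu\nu\rho}
(D_\mu Z)^\dagger(D_\nu Z)\,Z^\dagger\partial_\rho Z ,
\end{equation}
where $Z\in{\bf C}^{n+1}$, $|Z|=1$,
$D_\mu Z=\partial_\mu Z-(Z^\dagger\partial_\mu Z)Z$, the metric is
${\rm diag}(1,-1,-1)$ and $\epsilon^{012}=1$. We put $z=x^1+ix^2$, $r=|z|$ and
$\jz=(1+r^2)^{1/2}$. (The variable $z$ of \cite{BZ} is half of ours, which
amounts to a rescaling of space-time.)

We work with $P=ZZ^\dagger$ in the space of Hermitian matrices, with inner
product $\frac12{\rm tr}AB$. A vector $\xi\perp Z$ is identified with the
tangent matrix $\xi Z^\dagger+Z\xi^\dagger$, so that $P_\mu=\partial_\mu P$
corresponds to $D_\mu Z$. The projection onto the tangent space is
$\Pi_PA=[P,[P,A]]$. Multiplication of tangent vectors by $i$ is
$J_PA=i[A,P]$, and $J_P=J_P\Pi_P$. The K\"ahler form is
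$\omega(\xi,\eta)={\rm Im}\,\xi^\dagger\eta$. On tangent fields along $P$,
which we call sections, the covariant derivative is
$\nabla_\mu=\Pi_P\partial_\mu$. It commutes with $J$, and
$[\nabla_\mu,\nabla_\nu]=R(P_\mu,P_\nu)$, where
\begin{equation}\label{curv}
R(\xi,\eta)=\xi\eta^\dagger-\eta\xi^\dagger-2i\,\omega(\xi,\eta).
\end{equation}
The symbols $\partial$ and $\nabla$ without an index denote spatial gradients.
The norm and the real inner product of $L^2({\bf R}^2)$ are $\|\cdot\|$ and
$\ip{\cdot,\cdot}$.

The field equation, eq.~(2.10) of \cite{BZ}, reads
\begin{equation}\label{field}
\nabla_tP_t-\nabla_1P_1-\nabla_2P_2=\kappa\,\Omega(P_t,P_1,P_2),\qquad
\Omega(\xi_0,\xi_1,\xi_2)=2\epsilon^{\mu\nu\rho}(\xi_\mu^\dagger\xi_\nu)\xi_\rho .
\end{equation}
Expanding the sum gives
\begin{equation}\label{alt}
{\rm Re}\,\xi_3^\dagger\Omega(\xi_0,\xi_1,\xi_2)
=2(\omega\wedge\omega)(\xi_0,\xi_1,\xi_2,\xi_3),
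\end{equation}
which is alternating in its four arguments. Both $R$ and $\Omega$ are
covariantly constant.

Let $D_\pm=\nabla_1\pm J\nabla_2$. Integration by parts gives
$\ip{D_-\xi,\eta}=-\ip{\xi,D_+\eta}$ and
\begin{equation}\label{boch}
\|D_\pm\xi\|^2=\|\nabla\xi\|^2\mp\ip{\xi,JR(P_1,P_2)\xi}.
\end{equation}
Put $v=P_t$ and $f=P_1+JP_2$, so that $f=0$ for holomorphic maps. Since
$\nabla_\mu P_\nu=\nabla_\nu P_\mu$, eq.~(\ref{field}) implies
\begin{equation}\label{first}
\nabla_tv=D_-f+\kappa\,\Omega(v,P_1,P_2),\qquad \nabla_tf=D_+v .
\end{equation}
By (\ref{alt}), both $\|v\|^2+\|\partial P\|^2$ and $\|v\|^2+\|f\|^2$ are
conserved.

As an equation for a matrix, (\ref{field}) is a semilinear wave equation. We
use the standard local theory \cite{SS,Hor}: if $\partial P$ and $P_t$ lie
initially in every $H^s$, there is a unique smooth solution which keeps this
property, and it continues as long as $|P_t|+|\partial P|$ is bounded. As for
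wave maps, one extends the nonlinearity off $CP^n$ with the nearest point
retraction. The normal displacement then obeys a homogeneous wave inequality
and stays zero.

\section{The collective coordinates}

After a unitary rotation, the holomorphic maps $S^2\to CP^n$ of degree $d\ge1$
near a given one have the form
\begin{equation}\label{chart}
\frac{(Z_1,\dots,Z_n)}{Z_0}=c+\frac{a\,z^{d-1}+y_1(z)}{z^d+y_0(z)} .
\end{equation}
Here $c,a\in{\bf C}^n$, $y_0$ is a polynomial of degree at most $d-1$, $y_1$ is
a ${\bf C}^n$-valued polynomial of degree at most $d-2$, and numerator and
denominator have no common zero. The given map has $c=0$. We write $y$ for the
real coordinates of $(y_0,y_1)$, put $q=(c,a,y)$, and denote the projector of
(\ref{chart}) by $Q(q)$.

At infinity (\ref{chart}) equals $c+a/z+O(r^{-2})$, and $Q$ is smooth in $q$ and
in $z\in S^2$. The following bounds therefore hold locally uniformly in $q$.
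\begin{quote}
(D) Every $q$-derivative of $Q$ is bounded. It is $O(\jz^{-1})$ if it contains an
$a$-derivative and $O(\jz^{-2})$ if it contains a $y$-derivative. The spatial
gradients of $Q$ and of all these derivatives are $O(\jz^{-2})$.
\end{quote}
By the Euler sequence, the solutions of $D_+\xi=0$ along $Q$ on $S^2$ form a
space of complex dimension $(n+1)(d+1)-1$. So the first derivatives
$\partial_qQ$ are a basis of it. The solutions which are $O(r^{-2})$ are spanned
by the $\partial_yQ$. For $e\in{\bf C}^n$ let $\eta_e(q)$ be the derivative of $Q$
with respect to $a$ in the direction $e$. At $c=0$ it equals $e/z+O(r^{-2})$,
where $e/z$ is read as a tangent matrix at $Q(\infty)$. Thus only $y$ has finite
inertia.

We now fix $k\in{\bf R}$ and put
\[
\tau=\eps t,\qquad \kappa=k\eps,\qquad \ell=\log(1/\eps).
\]
A dot denotes $d/d\tau$. For a path $q^0(\tau)=(0,a^0,y(\tau))$ with $a^0$
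constant, let $Q^0=Q(q^0)$, $\eta^0_e=\eta_e(q^0)$ and
\begin{equation}
N=\nabla_\tau Q^0_\tau-k\,\Omega(Q^0_\tau,Q^0_1,Q^0_2)=O(\jz^{-2}).
\end{equation}
The Euler--Lagrange equations of the action restricted to such paths are
\begin{equation}\label{cc}
\ip{N,\partial_yQ(q^0)}=0 .
\end{equation}
They describe a charged particle moving in the $L^2$ metric and in a magnetic
field proportional to $k$. The remaining components of $N$ include the force
needed to keep $a$ fixed. We use it to define $\alpha(\tau)\in{\bf C}^n$ by
\begin{equation}\label{alpha}
2\pi\,{\rm Re}\,e^\dagger\ddot\alpha=-\ip{N,\eta^0_e}\quad(e\in{\bf C}^n),
\qquad\alpha(0)=\dot\alpha(0)=0 .
\end{equation}
The integral converges absolutely by (D).

Let $\chi_\eps(x)=\chi(\eps x)$, where $0\le\chi\le1$ is smooth, equals 1 for
$r\le1$ and vanishes for $r\ge2$. The $L^2$ and $H^1$ norms of the round sphere
are equivalent to
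\[
\|\xi\|_S=\|\jz^{-2}\xi\|,\qquad \|\xi\|_{S,1}=\|\xi\|_S+\|\partial\xi\| .
\]

\begin{theorem}\label{main}
Let $q^0$ be any solution of (\ref{cc}) on an interval $0\le\tau\le T$. There are
$\eps_0,C>0$ such that for $0<\eps<\eps_0$ the solution of (\ref{field}) with
$\kappa=k\eps$ and initial data
\[
P=Q^0(0),\qquad P_t=\eps\,Q^0_\tau(0)
\]
is smooth for $0\le t\le T/\eps$. For $0\le\tau\le T$ it satisfies
\begin{align}
\|P-Q^0\|_{C^1({\bf R}^2)}&\le C/\ell,\label{T1}\\
\|P_\tau-Q^0_\tau-\ell^{-1}\chi_\eps\eta^0_{\dot\alpha}\|&\le C/\ell .\label{T2}
\end{align}
Moreover there is a path $q(\tau)$, with $a$-component $a(\tau)$, such that
\begin{equation}\label{T3}
\|P-Q(q)\|_{S,1}\le C\eps/\ell,\qquad
|a(\tau)-a^0-\alpha(\tau)/\ell|\le C\ell^{-3/2}.
\end{equation}
As $\eps\to0$,
\begin{equation}\label{T4}
\ell^{1/2}\|P_\tau-Q^0_\tau\|\to\sqrt{2\pi}\,|\dot\alpha(\tau)|,\qquad
\liminf\,\ell\,\|P-Q^0\|_\infty\ge|\alpha(\tau)|/C .
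\end{equation}
\end{theorem}

Negative times are covered by replacing $(t,k)$ with $(-t,-k)$. In section 7 we
show that $\alpha$ does not vanish for the data of \cite{BZ} in general, so the
rate in (\ref{T1}) cannot be improved.

In the next three sections $A\lesssim B$ means $A\le CB$ with $C$ independent
of $\eps$ and of time, and $\eps$ is small.

\section{Regularity for long times}

\begin{lemma}\label{reg}
Suppose the solution in Theorem \ref{main} exists on $[0,t_1]$, with
$t_1\le T/\eps$, and satisfies $|P_t|+|\partial P|\le M$ there. Then, with
constants depending on $M$ but not on $t_1$,
\[
\|P_t\|_\infty\lesssim\eps,\qquad\|\partial P\|_{H^2}\lesssim1 .
\]
\end{lemma}

\pf Put $U=(v,f)$, $\cD U=(D_-f,D_+v)$ and $K=(\Omega(v,P_1,P_2),0)$. Then $\cD$ is
skew-symmetric and (\ref{first}) reads
\begin{equation}\label{U}
\nabla_tU=\cD U+\kappa K .
\end{equation}
We have $|U|\lesssim1$, and the conservation laws give $\|U\|\lesssim\eps$ and
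$\|\partial P\|\lesssim1$. Write $\|\xi\|_{(j)}=\sum_{i\le j}\|\nabla^i\xi\|$. From
(\ref{boch}), and from the Sobolev inequalities together with
$|\partial|\xi||\le|\nabla\xi|$,
\begin{equation}\label{sob}
\|\xi\|_{(1)}\lesssim\|D_\pm\xi\|+\|\xi\|,\qquad
\|\xi\|_{L^4}^2\lesssim\|\xi\|\,\|\xi\|_{(1)},\qquad
\|\xi\|_\infty\lesssim\|\xi\|_{(2)} .
\end{equation}
Let $e_1=\eps+\|\nabla_tU\|$ and $e_2=e_1+\|\nabla_t^2U\|$. Differentiating (\ref{U})
gives $\nabla_t^{j+1}U=\cD\nabla_t^jU+F_j$, where
\[
F_1=[\nabla_t,\cD]U+\kappa\nabla_tK,\qquad
F_2=\nabla_tF_1+[\nabla_t,\cD]\nabla_tU .
\]
Hence $\frac d{dt}\|\nabla_t^jU\|\le\|F_j\|$. Up to factors $J$, the commutator
$[\nabla_t,\cD]$ consists of the operators $R(v,P_i)$. Now $R$ and $\Omega$ are
covariantly constant, $\nabla_tP_i=\nabla_iv$, and
$|\nabla_t\nabla_iv-\nabla_i\nabla_tv|\lesssim|v|^2$. With
$|U'|=|\nabla_tU|+|\nabla U|$ we therefore get
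\begin{align*}
|F_1|&\lesssim|U|^2+\eps|U'|,\\
|F_2|&\lesssim|U||U'|+\eps\left(|\nabla_t^2U|+|\nabla\nabla_tU|+|U'|^2+|U|^2\right).
\end{align*}
At $t=0$ we have $f=0$ and $v=O(\eps)$ in every $H^s$, so $e_2(0)\lesssim\eps$.

By (\ref{U}) and (\ref{sob}), $\|U\|_{(1)}\lesssim e_1$. Thus
$\|F_1\|\lesssim\eps e_1$, and Gronwall's inequality on $[0,T/\eps]$ gives
$e_1\lesssim\eps$. Since $D_+P_i=\nabla_if$, (\ref{sob}) also gives
$\|P_i\|_{(1)}\lesssim1$.

Next, $\cD\nabla_tU=\nabla_t^2U-F_1$ shows that $\|\nabla_tU\|_{(1)}\lesssim e_2$.
Further,
\[
\cD\nabla_iU=\nabla_i\nabla_tU-\kappa\nabla_iK+O(|U|),\qquad
|\nabla K|\lesssim|\nabla v|+|\nabla P_1|+|\nabla P_2| ,
\]
so $\|U\|_{(2)}\lesssim e_2$. It follows from (\ref{sob}) that
\[
\|F_2\|\lesssim e_1e_2+\eps(e_2+e_1e_2)\lesssim\eps e_2 .
\]
Hence $e_2\lesssim\eps$, and $\|v\|_\infty\lesssim\|U\|_{(2)}\lesssim\eps$.

Finally $D_+\nabla_jP_i=\nabla_j\nabla_if+O(|\partial P|)$, so
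$\|P_i\|_{(2)}\lesssim1$. The ordinary second and third derivatives of $P$ differ
from the covariant ones by $O(|\partial P|+|\nabla P_1|+|\nabla P_2|)$, which gives
the second bound. \epf

\section{Fields close to a static solution}

We need three tools. The first moves a section from one map to another. Let
$Y$ be a section along a map $Q$. Since $\Pi(d\Pi)\Pi=0$ and
$|(1-\Pi_P)Y|\lesssim|P-Q||Y|$, we have
\begin{align}
\nabla_\mu(\Pi_PY)&=\Pi_P\partial_\mu Y+O(|P_\mu||P-Q||Y|),\label{tr1}\\
D_\pm(\Pi_PY)&=D^Q_\pm Y+O\big(|P-Q|(|\partial Y|+|\partial P||Y|)\big).\label{tr2}
\end{align}
Here $D_\pm$ is taken along $P$ and $D^Q_\pm$ along $Q$.

The second assigns parameters to a field. On a relatively compact
neighbourhood of the path $q^0$, the map $q\mapsto Q(q)$ is an embedding into
$L^2(S^2)$. So for small $\delta$, a field with $\|P-Q^0(\tau)\|_\infty\le\delta$ has a
nearest point $Q(q)$ in the norm $\|\cdot\|_S$. The function $P\mapsto q$ is smooth
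on a neighbourhood of the path in $L^2(S^2)$, with bounded first and second
derivatives. The difference $w=P-Q(q)$ is orthogonal in $L^2(S^2)$ to all
$\partial_qQ$. With $\Delta=\|P-Q^0\|_S$ it follows that
\begin{equation}\label{proj}
|q-q^0|\lesssim\Delta,\qquad
|\dot q-\dot q^0|\lesssim\Delta+\|P_\tau-Q^0_\tau\|_S,\qquad
\|w\|_\infty\lesssim\delta .
\end{equation}

\begin{lemma}\label{ell}
If $\delta$ is small enough and $\partial P\in L^2$, then $\|w\|_{S,1}\lesssim\|f\|$.
\end{lemma}

\pf Write $Q=Q(q)$ and $w=\xi+\nu$ with $\xi=\Pi_Qw$. The identity $P^2=P$ gives
$\nu=(1-2Q)w^2$. Because $Q$ is holomorphic,
\[
f=w_1+i[w_2,Q]+i[Q_2,w]+i[w_2,w].
\]
A commutator of two tangent matrices is annihilated by $\Pi_Q$. Therefore
\[
D^Q_+\xi=\Pi_Qf+O(|w||\partial w|+|w|^2\jz^{-2}).
\]
The $L^2$ norm of $D_+^Q\xi$ is conformally invariant, and $\xi$ is orthogonal to
the kernel of $D_+^Q$ on $S^2$. The elliptic estimate on $S^2$ gives
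$\|\xi\|_{S,1}\lesssim\|D_+^Q\xi\|$. It is uniform in $q$ because the kernel has
constant dimension. Thus
$\|w\|_{S,1}\lesssim\|f\|+\|w\|_\infty\|w\|_{S,1}$, and the last term can be
absorbed. \epf

The third tool explains the logarithm. Let $\zeta=1$ for $r\le1$,
$\zeta=1-\ell^{-1}\log r$ for $1\le r\le1/\eps$, and $\zeta=0$ beyond. Direct
integration gives
\begin{equation}\label{zeta}
\|\zeta\|\lesssim1/(\eps\ell).
\end{equation}

\begin{lemma}\label{corr}
There is a section $g(\tau)$ along $Q^0(\tau)$, independent of $\eps$, such that $g$ and
$g_\tau$ are bounded in $W^{1,4}(S^2)\subset L^\infty$ and
\[
\|D^{Q^0}_-(\zeta g)-N-\ell^{-1}\chi_\eps\eta^0_{\ddot\alpha}\|\lesssim1/\ell .
\]
\end{lemma}

\pf In this proof all operators act along $Q^0$. The map $g\mapsto(D_-g)\,dz$ is an
elliptic operator on $S^2$ with values in $(1,0)$-forms. It is Fredholm from
$W^{1,4}$ to $L^4$. By (\ref{curv}), (\ref{boch}) and $Q^0_2=iQ^0_1$,
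\[
\|D_-g\|^2=\|\nabla g\|^2+2\int\left(|Q_1^{0\dagger}g|^2+|Q^0_1|^2|g|^2\right)d^2x ,
\]
so it is injective. Its cokernel consists of the forms $\xi\,dz$ which are
regular on $S^2$ and have $D_+\xi=0$. Regularity at infinity means
$\xi=O(r^{-2})$, so these $\xi$ are the combinations of the $\partial_yQ$.

The form $N\,dz$ is bounded on $S^2$ and smooth in $\tau$. By (\ref{cc}) it is
orthogonal to the cokernel. Hence $D_-g=N$ has a unique solution. It is smooth
in $\tau$, since a smooth family of injective Fredholm operators has, locally in
$\tau$, a smooth family of left inverses.

By Morrey's inequality $g=g_\infty+O(r^{-1/2})$. Since $D_+\eta^0_e=0$, we have
$\eta_e^{0\dagger}N=(\partial_1-i\partial_2)(\eta_e^{0\dagger}g)$. Integration over
large discs gives $\ip{N,\eta^0_e}=2\pi\,{\rm Re}\,e^\dagger g_\infty$, that is,
$g_\infty=-\ddot\alpha$. Now
\[
D_-(\zeta g)=\zeta N-\ell^{-1}{\bf 1}_{1<r<1/\eps}\,g/z .
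\]
For $r>1$ we have $|(1-\zeta)N|\lesssim\ell^{-1}r^{-2}\log r$. The difference between
$-{\bf 1}_{1<r<1/\eps}\,g/z$ and $\chi_\eps\eta^0_{\ddot\alpha}$ is bounded in $L^2$
uniformly in $\eps$. This proves the estimate. \epf

\section{The error of the approximation}

We now prove Theorem \ref{main}. Fix $M=1+\sup|\partial Q^0|$, and fix $\delta$ as in
section 5. We work on the maximal subinterval of $[0,T]$, starting at $0$, on
which the solution exists and
\begin{equation}\label{boot}
|P_t|+|\partial P|\le M,\qquad\|P-Q^0\|_\infty\le\delta .
\end{equation}
Put $V=P_\tau$ and $\phi=f/\eps$. By Lemma \ref{reg}, $\|V\|_\infty\lesssim1$. Eq.~(\ref{first})
becomes
\begin{equation}\label{slow}
\nabla_\tau V=\eps^{-1}D_-\phi+k\,\Omega(V,P_1,P_2),\qquad
\nabla_\tau\phi=\eps^{-1}D_+V ,
\end{equation}
and $\|V\|^2+\|\phi\|^2$ is constant.

Let $q(\tau)$ be the parameters of $P$ defined in section 5, and $Q=Q(q)$. We compare
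$V$ with
\[
X=\Pi_PY,\qquad
Y=\dot y\cdot\partial_yQ(q)+\ell^{-1}\chi_\eps\eta_{\dot\alpha}(q).
\]
Here $\dot y$ is the velocity of the collective solution $q^0$, while the sections
are evaluated at $q$. Let $Y^0=Q^0_\tau+\ell^{-1}\chi_\eps\eta^0_{\dot\alpha}$ be the same
expression evaluated at $q^0$. Define
\[
H=\|V-X\|^2+\|\phi\|^2,\qquad m=H^{1/2}+\Delta+\ell^{-1}.
\]
Initially $H=\Delta=0$, and our aim is $m\lesssim1/\ell$. Below, $O_2(m)$ denotes a
function whose $L^2({\bf R}^2)$ norm is $\lesssim m$.

We begin with the size of the remainders. Lemma \ref{ell}, (\ref{proj}) and (D) give
\begin{equation}\label{a1}
\|w\|_{S,1}\lesssim\eps m,\qquad |Q-Q^0|\lesssim m,\qquad\|P-Q^0\|_{S,1}\lesssim m .
\end{equation}
On $r<2/\eps$ we have $\jz^{-1}\lesssim\eps^{-1}\jz^{-2}$. Writing $P-Q^0=w+(Q-Q^0)$ we
obtain
\begin{equation}\label{a2}
\|{\bf 1}_{r<2/\eps}\jz^{-1}w\|\lesssim m,\qquad
\|{\bf 1}_{r<2/\eps}\jz^{-1}(P-Q^0)\|\lesssim\ell^{1/2}m .
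\end{equation}
By (D), $|Y|\lesssim\jz^{-2}+\ell^{-1}\chi_\eps\jz^{-1}$. This majorant is bounded in
$L^2$, and $|Y-Y^0|$ is at most a constant times $\Delta$ times it. Also
$|X-Y|\lesssim|w||Y|=O_2(m)$ by (\ref{a1}) and (\ref{a2}). Therefore
\begin{equation}\label{a3}
\|X-Y^0\|+\|V-Y^0\|\lesssim m .
\end{equation}
In particular $\|V-Q^0_\tau\|_S\lesssim m$, and so
\begin{equation}\label{a4}
\frac{d}{d\tau}\Delta^2\lesssim m^2,\qquad|\dot q-\dot q^0|\lesssim m .
\end{equation}

Next we estimate $D_+X$. The derivatives $\partial_qQ$ are holomorphic sections, so
only the cut-off contributes to $D^Q_+Y$. Thus $\|D_+^QY\|\lesssim\eps/\ell$. We have
$|\partial Y|\lesssim\jz^{-2}$ and $|\partial P|\lesssim\jz^{-2}+|\partial w|$, so the error in
(\ref{tr2}) is $O(\jz^{-2}|w|+|\partial w|)$. By (\ref{a1}),
\begin{equation}\label{b1}
\|D_+X\|\lesssim\eps m .
\end{equation}

We turn to the time derivative. From (\ref{tr1}) and $\|V\|_\infty\lesssim1$ we get
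$\nabla_\tau X=\Pi_PY_\tau+O_2(m)$. In $Y_\tau$ we may replace $(q,\dot q)$ by
$(q^0,\dot q^0)$ at the cost $O_2(m)$, by (D), (\ref{proj}) and (\ref{a4}). The term
$\ell^{-1}\chi_\eps\,\dot y\cdot\partial_y\eta_{\dot\alpha}$ which then appears is
$O(\ell^{-1}\jz^{-2})$. Hence
\[
Y_\tau=Q^0_{\tau\tau}+\ell^{-1}\chi_\eps\eta^0_{\ddot\alpha}+O_2(m).
\]
By (\ref{a1}) and (\ref{a2}), replacing $\Pi_P$ by $\Pi_{Q^0}$ on these two terms also
costs $O_2(m)$.

In $\Omega(X,P_1,P_2)$ we may replace $X$ by $\Pi_PY^0$, by (\ref{a3}). The second term of
$Y^0$ contributes $O(\ell^{-1}|\partial P|)=O_2(m)$. The first contributes
\[
\Omega(Q^0_\tau,Q^0_1,Q^0_2)+O\big(\jz^{-2}(|P-Q^0|+|\partial(P-Q^0)|)\big).
\]
Altogether, and using Lemma \ref{corr},
\begin{align*}
\nabla_\tau X-k\,\Omega(X,P_1,P_2)&=N+\ell^{-1}\chi_\eps\eta^0_{\ddot\alpha}+O_2(m)\\
&=D_-^{Q^0}(\zeta g)+O_2(m).
\end{align*}

Put $\Gamma=\Pi_P(\zeta g)$. By (\ref{tr2}), $D_-\Gamma$ differs from $D_-^{Q^0}(\zeta g)$ by
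\[
O\big(|P-Q^0|\,(|\partial g|+|\partial\zeta|+|\partial P|)\big).
\]
The first term is $O_2(m)$ by H\"older's inequality on $S^2$, since
$g\in W^{1,4}(S^2)$ and $H^1(S^2)\subset L^4(S^2)$. The second is $O_2(m)$ by (\ref{a2}).
The third is $O_2(m)$ by (\ref{a1}), since
$|\partial P|\lesssim\jz^{-2}+|\partial(P-Q^0)|$. Moreover
$|\Gamma|+|\nabla_\tau\Gamma|\lesssim\zeta$. With (\ref{zeta}) we have shown
\begin{equation}\label{b2}
\nabla_\tau X-k\,\Omega(X,P_1,P_2)=D_-\Gamma+O_2(m),\qquad
\|\Gamma\|+\|\nabla_\tau\Gamma\|\lesssim\frac1{\eps\ell}.
\end{equation}

We can now differentiate $H$. By (\ref{alt}),
\[
\ip{\Omega(V,P_1,P_2),X}=-\ip{\Omega(X,P_1,P_2),V-X}.
\]
So (\ref{slow}) and the conservation of $\|V\|^2+\|\phi\|^2$ give the exact identity
\begin{equation}
\tfrac12\dot H=\eps^{-1}\ip{\phi,D_+X}-\ip{V-X,\nabla_\tau X-k\,\Omega(X,P_1,P_2)} .
\end{equation}
We insert (\ref{b1}) and (\ref{b2}), integrate by parts, and use
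$D_+V=\eps\nabla_\tau\phi$. As $1/\ell\le m$, this gives
\[
\tfrac12\dot H=\ip{D_+V-D_+X,\Gamma}+O(m^2)
=\frac d{d\tau}\,\eps\ip{\phi,\Gamma}+O(m^2).
\]
Now $\phi(0)=0$ and $\eps|\ip{\phi,\Gamma}|\lesssim H^{1/2}/\ell$. Integrating, and adding
(\ref{a4}), we find $m^2\lesssim\ell^{-2}+\int_0^\tau m^2$. Gronwall's inequality
yields
\begin{equation}
m\lesssim1/\ell .
\end{equation}
By (\ref{a3}) and (\ref{a1}), this gives (\ref{T2}) and the first part of (\ref{T3}).

To obtain (\ref{T1}), note that $\|\partial w\|\lesssim\eps$, while
$\|\partial w\|_{H^2}\lesssim1$ by Lemma \ref{reg}. Interpolation gives
$\|\partial w\|_\infty\lesssim\eps^{1/2}$, and hence
$\|\partial(P-Q^0)\|_\infty\lesssim1/\ell$. Integrating (\ref{T2}) in time,
\begin{equation}\label{int}
P-Q^0=\ell^{-1}\chi_\eps\int_0^\tau\eta^0_{\dot\alpha}\,d\tau'+E,\qquad\|E\|\lesssim1/\ell .
\end{equation}
The first term is $O(1/\ell)$ in $C^1$, so $\|\partial E\|_\infty\lesssim1/\ell$. Since
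$\|E\|_\infty\lesssim\|E\|+\|\partial E\|_\infty$, (\ref{T1}) follows. Together with
$\|P_t\|_\infty\lesssim\eps$, this makes both inequalities in (\ref{boot}) strict for small
$\eps$. By the continuation criterion of section 2, our interval is all of $[0,T]$.

It remains to find $a(\tau)$. Let $r_*=\eps^{-1/2}$. On the annulus $1<r<r_*$ the $L^2$
norm of $w$ is $\lesssim r_*^2\|w\|_S\lesssim1/\ell$. So (\ref{int}) gives, on this annulus,
\[
Q-Q^0=\alpha/(\ell z)+O_2(1/\ell).
\]
Let $\tilde Q$ be $Q$ with its parameter $c$ replaced by $0$. By (D) and (\ref{proj}),
\[
\tilde Q-Q^0=(a-a^0)/z+O(\ell^{-1}r^{-2}),\qquad|a-a^0|\lesssim1/\ell .
\]
Also $|Q-\tilde Q|\lesssim|c|$ everywhere, and $|Q-\tilde Q|\gtrsim|c|$ for large $r$. Taking
$L^2$ norms on $r_*/2<r<r_*$ shows that $|c|r_*\lesssim1/\ell$. Thus
$Q-\tilde Q=O_2(1/\ell)$ on the whole annulus, and there
$(a-a^0-\alpha/\ell)/z=O_2(1/\ell)$. The norm of $1/z$ on the annulus is
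$(\pi\ell)^{1/2}$, which proves the second part of (\ref{T3}).

Finally, (\ref{T4}) follows from (\ref{T2}) and (\ref{T3}), because
$\|\chi_\eps\eta^0_e\|^2=(2\pi\ell+O(1))|e|^2$ and
$|a-a^0|\lesssim\Delta\lesssim\|P-Q^0\|_\infty$. This completes the proof of
Theorem \ref{main}.

\section{Two solitons}

Let $n=d=2$. After a permutation of the components and a change of
normalization, the initial data of \cite{BZ} lie in the family
\begin{equation}\label{two}
Z=p/|p|,\qquad p=(z^2+\gamma,\ \mu,\ \beta z),\qquad(\mu,\gamma)\ne(0,0).
\end{equation}
They are
\begin{equation}\label{data}
\gamma=0,\qquad\dot\gamma=1,\qquad\mu=\mu_0>0,\qquad\dot\mu=0,
\end{equation}
with $a^0=(0,\beta)$ and $\beta>0$. Their velocity parameter is our $\eps$. The family
(\ref{two}) is the fixed set of the symmetry $(z,Z_2)\to(-z,-Z_2)$, so it is
preserved by (\ref{cc}). Both $\gamma$ and $\mu$ have finite inertia. The ansatz of
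\cite{BZ} keeps $\mu$ constant, and we shall see that $\mu$ in fact moves.

From now on we drop the superscript on $Q^0$. For $A,B\in\{\mu,\gamma,\beta\}$, not both
equal to $\beta$, put
\[
G_{\bar BA}=\int\partial_A\partial_{\bar B}\log|p|^2\,d^2x,\qquad
W_{\bar BA}=\int\frac{\overline{\Lambda_B}\,\Lambda_A}{|p|^6}\,d^2x ,
\]
where $\Lambda_A=\det(p,\partial_zp,\partial_Ap)$. Explicitly,
\[
\Lambda_\gamma=\mu\beta,\qquad\Lambda_\mu=\beta(z^2-\gamma),\qquad\Lambda_\beta=-2\mu z^2 .
\]
For a holomorphic map, (\ref{field}) gives
$\Omega(\xi,Q_1,Q_2)=4i(|Q_1|^2\xi-Q_1Q_1^\dagger\xi)$. Hence
\begin{equation}\label{NB}
N_B:=\int(\partial_BQ)^\dagger N\,d^2x
=G_{\bar BA}\ddot q^A+\partial_CG_{\bar BA}\dot q^A\dot q^C-4ikW_{\bar BA}\dot q^A,
\end{equation}
with sums over $A,C\in\{\mu,\gamma\}$. The collective equations are
$N_\mu=N_\gamma=0$. The second component of $\alpha$ obeys
$2\pi\ddot\alpha_2=-N_\beta$, and the first vanishes by symmetry.

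\begin{theorem}\label{pair}
Let $k\ne0$, and consider the collective motion with the data (\ref{data}).

(i) It exists for all $\tau\in{\bf R}$. So Theorem \ref{main} applies for every $T$.

(ii) For large $|k|$ it satisfies $|\gamma(\tau)|\le C/|k|$ for all $\tau$, with $C$
depending only on $\mu_0$ and $\beta$.

(iii) Let $\gamma(\tau)\ne0$ and $\sigma(\tau)=\arg(\gamma(\tau)/\tau)$. For small $\eps$ the
exact field has, at each of the times $t=\pm\tau/\eps$, exactly two points with
$Z_0=0$. The angle from the line joining them at $-\tau/\eps$ to the line joining
them at $\tau/\eps$ is
\[
\pi/2+\sigma(\tau)+O(1/\ell)\pmod\pi .
\]
With $F=\mu_0^2+\beta^2s+s^2$,
\begin{equation}\label{angle}
\sigma(\tau)=2k\tau\,\frac{\mu_0^2\beta^2\int_0^\infty F^{-3}ds}
{\int_0^\infty(\mu_0^2+\beta^2s)F^{-2}ds}+O(\tau^3).
\end{equation}

(iv) For $\mu_0=1$ and $\beta=\sqrt2$,
\[
\mu=1-\frac{52}{175}\,ik\tau^3+O(\tau^4),\qquad
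\alpha_2=\frac{4\sqrt2}{525}\,ik\tau^3+O(\tau^4).
\]
Both cubic coefficients are non-zero for all but a discrete set of values of
$\mu_0/\beta^2$.
\end{theorem}

\pf We first derive two conservation laws. Let $X_j$ generate the phase rotation
of $Z_j$, and let
\[
S_j=\int|Z_j|^2|Q_1|^2d^2x,\qquad S_0+S_1+S_2=2\pi .
\]
Since $d|Z_j|^2=2\omega(\cdot,X_j)$, eq.~(\ref{alt}) and Stokes' theorem give
$\ip{X_j,\Omega(Q_\tau,Q_1,Q_2)}=2\dot S_j$ along any path. The phase rotations of
$\mu$ and $\gamma$ are isometries of $G$. They are generated by
\[
\xi_\mu=X_1,\qquad\xi_\gamma=X_0+\tfrac12X_2-\tfrac12\partial_\theta Q,\qquad\theta=\arg z ,
\]
and $\partial_\theta Q$ is orthogonal to $\Omega(Q_\tau,Q_1,Q_2)$ by (\ref{alt}).

For $\gamma=0$, the function $u=1+|Z_0|^2-|Z_1|^2$ increases from 0 to 2 with $r$, and
the area $|Q_1|^2d^2x$ of a thin annulus is $\pi\,du$. Also $|Z_2|^2<\min(u,2-u)$
for $r>0$. Thus
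\begin{equation}\label{S}
S_0=S_1,\qquad S_2<\pi\qquad(\gamma=0).
\end{equation}
By rotational symmetry $G_{\bar\mu\gamma}=0$ at $\gamma=0$. So the data (\ref{data}) give
\begin{equation}\label{mom}
\ip{Q_\tau,\xi_\gamma}=k(S_0-S_1),\qquad\ip{Q_\tau,\xi_\mu}=2k(S_1-S_1(0)).
\end{equation}
The speed $\|Q_\tau\|$ is constant and independent of $k$.

(i) Let $\rho^2=|\mu|^2+|\gamma|^2$. Adding the equations (\ref{mom}),
\begin{equation}\label{sum}
|k|\,|S_2-S_2(0)|\le\|Q_\tau\|\,\|\xi_\mu+\xi_\gamma\| .
\end{equation}
For small $\rho$ we have $|p|^2\gtrsim\rho^2+r^2+r^4$, and so
$\|\xi_\mu+\xi_\gamma\|^2\lesssim\rho^2\log(1/\rho)$.

As $\rho\to0$, the map converges away from $z=0$ to the line $[z:0:\beta]$. In the
variable $z'=z/\rho$ it converges, along a subsequence, to a line
$[\gamma':\mu':\beta z']$. Each of these lines has area $\pi$, so together they carry all
the area. Each passes through $[0:0:1]$, so $|Z_2|^2$ has mean $\frac12$ on it.
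Hence $S_2\to\pi$. By (\ref{S}) and (\ref{sum}), $\rho$ is therefore bounded away from 0
along the motion.

For $\rho\ge1$,
\[
\|Q_\tau\|^2\ge(|\dot\mu|^2+|\dot\gamma|^2)\int\frac{\beta^2r^2}{|p|^4}\,d^2x
\gtrsim\frac{|\dot\mu|^2+|\dot\gamma|^2}{\rho^2},
\]
so $\rho$ grows at most exponentially. On any bounded time interval the position
and the velocity thus stay in a compact set, and the solution is global.

(ii) The $S_j$ are smooth functions of $|\mu|$ and $|\gamma|^2$ near the circle
$\gamma=0$, $|\mu|=\mu_0$. We evaluate the pairings of $\xi_\gamma$ and $\xi_\mu$ with $\Omega$ in
terms of $W$, as in (\ref{NB}). This gives
\[
\frac{\partial(S_0-S_1)}{\partial|\gamma|^2}=2W_{\bar\gamma\gamma}>0,\qquad
\frac{\partial S_1}{\partial|\mu|}=2|\mu|W_{\bar\mu\mu}>0 .
\]
In a fixed small neighbourhood of the circle, (\ref{S}) and (\ref{mom}) then imply
\[
|k||\gamma|^2\lesssim\|\xi_\gamma\|\lesssim|\gamma|,\qquad
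\big||\mu|-\mu_0\big|\lesssim|k|^{-1}+|\gamma|^2 ,
\]
with constants independent of $k$. For large $|k|$ the motion cannot leave this
neighbourhood, and the bound follows.

(iii) The equations and the data are invariant under
$(\mu,\gamma)(\tau)\to(\bar\mu,-\bar\gamma)(-\tau)$. So $\gamma(-\tau)=-\overline{\gamma(\tau)}$, and
$\sigma$ is odd. The map $Q$ meets the line $Z_0=0$ transversally at
$z=\pm\sqrt{-\gamma}$ and nowhere else on $S^2$. For $\tau>0$ the axis through these
points has direction $(\pi+\sigma(\tau))/2$ at time $\tau$, and $-\sigma(\tau)/2$ at time
$-\tau$. By (\ref{T1}), the exact field has exactly two such points, within $O(1/\ell)$
of those of $Q$.

By rotational symmetry $G_{\bar\gamma\gamma}$ depends on $\gamma$ only through $|\gamma|^2$. For
$B=\mu,\beta$, the entries $G_{\bar B\gamma}$ and $W_{\bar B\gamma}$ are $\bar\gamma$ times functions
of $|\gamma|^2$. Thus (\ref{NB}) gives $\ddot\mu(0)=0$ and
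$\ddot\gamma(0)=4ikW_{\bar\gamma\gamma}/G_{\bar\gamma\gamma}$. With $s=r^2$ this is (\ref{angle}).

(iv) Here $F=(1+s)^2$, and at $\mu=1$
\[
|p|^{-2j}=F^{-j}-j(\bar\gamma z^2+\gamma\bar z^2)F^{-j-1}+O(|\gamma|^2).
\]
All the integrals are Euler beta integrals. To leading order in $\gamma$, and in units
of $\pi$,
\begin{gather*}
G_{\bar\gamma\gamma}=G_{\bar\mu\mu}=\tfrac23,\qquad G_{\bar\beta\mu}=-\tfrac16\beta,\qquad
G_{\bar\mu\gamma}=-\tfrac4{15}\bar\gamma,\qquad G_{\bar\beta\gamma}=-\tfrac1{15}\beta\bar\gamma,\\
W_{\bar\gamma\gamma}=\tfrac25,\qquad W_{\bar\mu\gamma}=-\tfrac{16}{35}\bar\gamma,\qquad
W_{\bar\beta\gamma}=\tfrac2{35}\beta\bar\gamma .
\end{gather*}
So $\ddot\gamma(0)=\frac{12}5ik$. Since $\dot\mu$ and $\partial_\gamma G_{\bar B\gamma}$ are $O(\tau^2)$ for
$B=\mu,\beta$, we have for these $B$
\[
N_B=G_{\bar B\mu}\ddot\mu+G_{\bar B\gamma}\ddot\gamma-4ikW_{\bar B\gamma}\dot\gamma+O(\tau^2).
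\]
The equation $N_\mu=0$ gives $\ddot\mu=-\frac{312}{175}ik\tau+O(\tau^2)$. Then
\[
N_\beta=\pi\beta\,ik\tau\left(\tfrac{52}{175}-\tfrac{28}{175}-\tfrac{40}{175}\right)+O(\tau^2)
=-\tfrac{16}{175}\pi\beta\,ik\tau+O(\tau^2).
\]
Integrating twice gives the two expansions. For general $(\mu_0,\beta)$ the same
equations show that each cubic coefficient is $k$ times a power of $\beta$ times a
real-analytic function of $\mu_0/\beta^2$. As these functions do not vanish at
$\frac12$, their zeros are isolated. \epf

Formula (\ref{angle}) has the form $\sigma=\kappa Bt/A$ found in \cite{BZ}, with one change
in the constant. The expansion of $|p|^{-4}$ puts a factor 2 in front of the second
term of their eq.~(4.9). With this factor, their value $B=11\pi/60$ for the case in
(iv) becomes $\pi/5$, which agrees with (\ref{angle}).

\section{Conclusions}

We have shown that slow solutions of the $CP^n$ model on the plane, with a
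generalized Hopf term, stay smooth and follow the collective motion on every
compact interval on which that motion exists. Freezing the parameters of
infinite inertia is correct in the limit, but the limit is approached only
logarithmically. To leading order the coefficient of the $1/z$ tail responds to
the force on it as if it had the inertia $2\pi\log(1/\eps)$.

For two $CP^2$ solitons the deflection predicted in \cite{BZ} is a property of the
exact solution. The consistent description needs a second complex coordinate,
which starts to move at third order in the time from the collision. For any
$k\ne0$ the collective motion is free of collapse, and for large $|k|$ the solitons
do not separate.

These results have two limits. The ratio $\kappa/\eps$ is fixed, so a fixed coupling
with a velocity tending to zero is not covered. The constants also depend on $T$.
Our statements about the field therefore concern times $T/\eps$ with $T$ arbitrary
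but fixed, and we make no claim about its behaviour as $t\to\infty$.

\end{document}
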